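\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cG}{\mathcal G}
\newcommand{\cB}{\mathcal B}
\newcommand{\cP}{\mathcal P}
\newcommand{\one}{\mathbf 1}

\title{\textbf{For fixed $k$, all but finitely many Kneser graphs $K(n,k)$ are determined by their spectrum}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that for every $k$ and all sufficiently large $n$, the Kneser graph $K(n,k)$ is determined by its adjacency spectrum. For each fixed $k$, this settles a problem of Haemers and Ramezani for all but finitely many $n$.
\end{abstract}

\section{Introduction}

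In 2010, Haemers and Ramezani \cite{hr} took up the following problem, which has since been pursued in \cite{chjm,adhs}.

\bigskip
\textbf{Problem:} Which Kneser graphs $K(n,k)$ are determined by their spectrum?
\bigskip

The answer is known to be positive for $k=2$ and $n\neq 8$ (see \cite{dh}), and for the Odd graphs $K(2k+1,k)$ \cite{hl}. To our knowledge, no graph $K(n,k)$ with $k\geq3$ and $n>2k+1$ has been shown to have this property. Our main result is the following.

\begin{theorem}\label{main}
For every integer $k\geq2$ there is an integer $n_0(k)$ such that, for $n\geq n_0(k)$, every graph cospectral with $K(n,k)$ is isomorphic to $K(n,k)$.
\end{theorem}

\textbf{Remark:} Some lower bound on $n$ is necessary. In \cite{hr}, cospectral mates are constructed for $K(3k-1,k)$ with $k\geq3$, and for infinitely many other Kneser graphs. Theorem~\ref{main} also fails for other graphs in the Johnson scheme. For $3\leq k\leq n-3$, neither the Johnson graph $J(n,k)$ \cite{dhks} nor the modulo-2 Kneser graph \cite{hr} is determined by its spectrum. We do not compute $n_0(k)$, and the problem remains open below this threshold.

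The closest positive result of this kind is that of Bang, van Dam and Koolen \cite{bdk} for the Hamming graphs $H(3,q)$ with $q\geq36$; see also \cite{kyy}. There, cliques are obtained from a bounded smallest eigenvalue. For fixed $k\geq3$ the smallest eigenvalue of the complement of $K(n,k)$ is unbounded, so that route is not available.

\bigskip

Put
$$\ell_j=\binom{n-k-j}{k-j},\qquad \lambda_j=(-1)^j\ell_j,\qquad m_j=\binom nj-\binom n{j-1}\qquad(0\leq j\leq k).$$
The graph $K(n,k)$ has the eigenvalues $\lambda_j$ with multiplicities $m_j$. Only about half of the distinct eigenvalues will be needed.

\begin{theorem}\label{half}
Let $k\geq2$, let $t=\lfloor k/2\rfloor+1$, and let $n$ be sufficiently large in terms of $k$. Let $\Gamma$ be an $\ell_0$-regular graph on $\binom nk$ vertices. Suppose that $\lambda_j$ is an eigenvalue of $\Gamma$ with multiplicity $m_j$ for $0\leq j<t$, and that all other eigenvalues have absolute value at most $\ell_t$. Then $\Gamma$ is isomorphic to $K(n,k)$.
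\end{theorem}

A graph cospectral with a regular graph is regular of the same valency, so Theorem~\ref{half} implies Theorem~\ref{main}.

Our first step loosely resembles an argument of Park, Koolen and Markowsky \cite[Sections 3 and 5]{pkm}. They compare the second largest eigenvalue of a distance-regular graph with the eigenvalues of disjoint induced subgraphs, and find that subgraphs attaining the bound are rigidly placed. They then use the fact that an eigenvalue comparable to the valency has small multiplicity. The complement of $\Gamma$ has such an eigenvalue, with multiplicity $n-1$. We show that nearly complete subgraphs attaining it are nearly disjoint or nearly equal, and we count them by the multiplicity. This labels the vertices by $k$-sets, approximately. To make the labelling exact, we test $\Gamma$ against the idempotents of the Johnson scheme, pulled back along the labelling. Such pull-backs were used for graph homomorphisms by Roberson \cite{rob}.

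Section 2 fixes notation and collects estimates valid for any labelling. Section 3 constructs the labelling, and Section 4 shows that few edges violate it. Section 5 treats the remaining eigenvalues and proves Theorem~\ref{half}.

\section{Definitions and preliminaries}

Graphs are finite and simple. Let $\Omega$ be the set of $k$-subsets of $\{1,\ldots,n\}$, and put $N=|\Omega|$. The \emph{Kneser graph} $K(n,k)$ has vertex set $\Omega$, two sets being adjacent when they are disjoint. Let $K$ be its adjacency matrix.

We write $\|\cdot\|$ for the Frobenius (or Euclidean) norm and $\|\cdot\|_\op$ for the operator norm. We write $B\preceq B'$ if $B'-B$ is positive semidefinite. The all-ones matrix and vector are $J$ and $\one$, the standard basis vectors are $e_v$, and $\chi_C$ is the characteristic vector of a set $C$.

Throughout, $k$ is fixed and $\Gamma$ runs through a sequence of graphs that satisfy the hypotheses of Theorem~\ref{half}, with $n\to\infty$. It suffices to show that $\Gamma\cong K(n,k)$ eventually. All $O$- and $o$-estimates refer to this sequence, and they are uniform over the vertices, labels and sets under consideration. Put $\theta=\ell_1$. Then
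$$\ell_j\sim\frac{n^{k-j}}{(k-j)!},\qquad N\sim\frac{n\theta}{k},\qquad N-\ell_0\sim k\theta .$$
Let $V$ be the vertex set of $\Gamma$ and $A$ its adjacency matrix. For $j<t$, let $\Pi_j$ be the orthogonal projection onto the $\lambda_j$-eigenspace of $A$. For $j\leq t$, put $\Pi_{\geq j}=I-\sum_{i<j}\Pi_i$. Thus $\Pi_0=J/N$ and $\|A\Pi_{\geq j}\|_\op\leq\ell_j$.

\bigskip

We need the following facts on the Johnson scheme (see \cite{wil} and \cite[Chapter 6]{gm}). There is an orthogonal decomposition $\mathbb R^\Omega=H_0\oplus\cdots\oplus H_k$ with $\dim H_j=m_j$. The space $H_0$ consists of the constants, and $H_1$ consists of the functions $x\mapsto\sum_{a\in x}z_a$ with $\sum_az_a=0$. If $F_j$ is the projection onto $H_j$, then $F_j(x,y)$ depends only on $|x\cap y|$, and $K=\sum_j\lambda_jF_j$. The matrix $T_j$ with entries $\binom{|x\cap y|}{j}$ satisfies
$$T_j=\sum_{s\leq j}\binom{k-s}{j-s}\binom{n-j-s}{k-j}F_s .$$
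The coefficient of $F_j$ is at least $\ell_j$ and is asymptotic to $\ell_j$. For $s<j$, the coefficient of $F_s$ is $o(\ell_s)$. Inverting this triangular system, we obtain
\begin{equation}\label{johnson}
\ell_jF_j\preceq T_j,\qquad T_j=\sum_{s\leq j}(\delta_{js}+o(1))\,\ell_sF_s,\qquad \ell_jF_j=\sum_{s\leq j}(\delta_{js}+o(1))\,T_s .
\end{equation}
We also have $\binom zi\binom zj=\sum_s\gamma^s_{ij}\binom zs$, where
$$\gamma^s_{ij}=\frac{s!}{(s-i)!\,(s-j)!\,(i+j-s)!}\quad\text{for }\max(i,j)\leq s\leq i+j,$$
and $\gamma^s_{ij}=0$ otherwise.

\bigskip

A \emph{labelling} is any map $\varphi:V\to\Omega$. For $S\subseteq\{1,\ldots,n\}$, let $X_S=\{v:S\subseteq\varphi(v)\}$ and $d(S)=|X_S|$, and abbreviate $\chi_{X_S}$ to $\chi_S$. We write $X_a$, $\chi_a$, $d(a)$ and $d(ab)$ when $S=\{a\}$ or $S=\{a,b\}$.

Let $\Phi$ be the $V\times\Omega$ matrix with entry 1 at each $(v,\varphi(v))$ and 0 elsewhere. Define $\eta\in\mathbb R^\Omega$ by $\eta(x)=|\varphi^{-1}(x)|-1$, so that $\eta\perp\one$. Put
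$$\Phi_j=\Phi F_j,\qquad G_{ij}=F_i\operatorname{diag}(\eta)F_j,\qquad\text{so that}\qquad \Phi_i^T\Phi_j=\delta_{ij}F_j+G_{ij}.$$
The matrix $D=\Phi K\Phi^T=\sum_j\lambda_j\Phi_j\Phi_j^T$ records which pairs of vertices have disjoint labels. We measure the failure of $\varphi$ to be an isomorphism by
$$\Delta=A-D,\qquad E_s=\ell_s\|F_s\eta\|^2,\qquad \eps=\|\Delta\|^2+\sum_{s=1}^kE_s ,$$
and we set $E_0=0$ and $E_s=0$ for $s>k$. The entries of $\Delta$ are $0$ and $\pm1$. If $\eps=0$, then $\varphi$ is an isomorphism from $\Gamma$ to $K(n,k)$. Finally, let
$$\mu(v)=\sum_{u\sim v}|\varphi(u)\cap\varphi(v)|,\qquad \mu=\sum_v\mu(v)\leq k\eps .$$

\begin{lemma}\label{basic}
For any labelling and $0\leq i,j\leq k$, the following hold.
\begin{enumerate}
\item[(i)] $\sum_{|S|=j}\bigl(d(S)-\binom{n-j}{k-j}\bigr)^2=E_j+o(\eps)$.
\item[(ii)] $\ell_i\ell_j\|G_{ij}\|^2=\sum_s\gamma^s_{ij}E_s+o(\eps)$. In particular, this quantity is $O(\eps)$.
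\item[(iii)] $\ell_j\Phi_j\Phi_j^T\preceq\sum_{|S|=j}\chi_S\chi_S^T$.
\item[(iv)] $\|\Delta\|^2\leq2\mu+\sum_sE_s$.
\item[(v)] $\ell_j\tr\bigl(\Phi_j^T(\ell_jI-(-1)^jA)\Phi_j\bigr)$ is $O(\mu)$. For $j=1$ it equals $(1+o(1))\mu$.
\end{enumerate}
\end{lemma}

\begin{proof}
The left side of (i) is $\eta^TT_j\eta$, so (i) follows from \eqref{johnson}. For (ii), we have $\|G_{ij}\|^2=\eta^T(F_i\circ F_j)\eta$, where $\circ$ is the entrywise product. By \eqref{johnson}, $\ell_i\ell_jF_i\circ F_j=\sum_s(\gamma^s_{ij}+o(1))T_s$, and we apply (i). Part (iii) follows from $\ell_jF_j\preceq T_j$.

The entries of $D$ sum to $(\one+\eta)^TK(\one+\eta)=N\ell_0+\sum_s(-1)^sE_s$, and those of $A$ sum to $N\ell_0$. At most $\mu$ entries of $\Delta$ equal 1. Hence at most $\mu+\sum_sE_s$ entries equal $-1$, which gives (iv).

The diagonal of $F_j$ is constant, so $\tr(\Phi_j^T\Phi_j)=m_j$. Let $f_j$ be the value of $F_j$ on disjoint pairs. Then $N\ell_0f_j=\tr(KF_j)=\lambda_jm_j$. Since $\Gamma$ has $N\ell_0$ ordered edges,
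$$\tr(\Phi_j^TA\Phi_j)=\lambda_jm_j+\sum_{(u,v):\,u\sim v}\bigl(F_j(\varphi(u),\varphi(v))-f_j\bigr).$$
Only edges with intersecting labels contribute to the sum. For $j\geq1$, by \eqref{johnson}, such an edge contributes $\ell_j^{-1}\bigl(\binom{|\varphi(u)\cap\varphi(v)|}{j}+o(1)\bigr)$, and for $j=0$ it contributes nothing. This proves (v).
\end{proof}

We shall use three standard matrix inequalities.

\begin{theorem}[cf.\ \cite{hj}]\label{matrix}
Let $B$ and $B'$ be real matrices of the same size.
\begin{enumerate}
\item[(i)] (Weyl) If both are symmetric, then their $r$-th largest eigenvalues differ by at most $\|B-B'\|_\op$.
\item[(ii)] (Mirsky) Their singular values, taken in decreasing order, satisfy $\sum_r(\sigma_r(B)-\sigma_r(B'))^2\leq\|B-B'\|^2$.
\item[(iii)] (Schur) $\|B\|_\op^2$ is at most the product of the largest absolute row sum and the largest absolute column sum of $B$.
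\end{enumerate}
\end{theorem}

\section{A labelling from the second largest eigenvalue of the complement}

In this section we find $n$ sets of vertices that play the role of the stars $\{x\in\Omega:a\in x\}$.

Let $M=J-A$, and let $M(v)$ consist of $v$ and its non-neighbours. Then $|M(v)|=(k+o(1))\theta$. Write $M=L+R$, where
$$L=(N-\ell_0)\Pi_0+\theta\Pi_1,\qquad R=-A\Pi_{\geq2}.$$
We have $\|R\|_\op\leq\ell_2=o(\theta)$. The number $\|R\|^2=N\ell_0-\ell_0^2-m_1\theta^2$ is the same as for $K(n,k)$, so
\begin{equation}\label{Rnorm}
\|R\|^2=\sum_{j\geq2}m_j\ell_j^2\sim\binom n2\ell_2^2=\Theta(\theta^2).
\end{equation}
Moreover, with $c=(N-\ell_0)(N-\ell_0-\theta)/N=o(\theta)$,
\begin{equation}\label{square}
M^2=\theta L+cJ+R^2=\theta M+cJ+(R-\theta I)R .
\end{equation}

A \emph{near-clique} is a set $C\subseteq V$ of size $\theta+o(\theta)$ that contains only $o(\theta^2)$ edges of $\Gamma$. It is thus nearly complete in the complement of $\Gamma$.

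\begin{lemma}\label{two}
Let $C$ and $C'$ be near-cliques.
\begin{enumerate}
\item[(i)] $\|M\chi_C-\theta\chi_C\|^2=o(\theta^3)$. In particular, only $o(\theta)$ vertices $v\notin C$ satisfy $|M(v)\cap C|\geq\theta/2$.
\item[(ii)] $\min(|C\cap C'|,\,|C\triangle C'|)=o(\theta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The matrix $B=\theta I+(N-\ell_0)J/N-M$ is positive semidefinite, and $\|B\|_\op\leq2\theta$. Since $\chi_C^TB\chi_C=o(\theta^2)$, we get $\|B\chi_C\|^2=o(\theta^3)$. Also $\|(N-\ell_0)J\chi_C/N\|^2=O(\theta^3/n)$. This proves (i).

Let $P=C'\setminus C$. By (i), $\chi_P^TM\chi_C=o(\theta^2)$. As $C'$ is a near-clique, $\chi_P^TM\chi_C\geq|P|\,|C\cap C'|-o(\theta^2)$. Now (ii) follows, because $|C\triangle C'|=2|P|+o(\theta)$.
\end{proof}

Call $\cG\subseteq V$ \emph{good} if there is a set $Q\supseteq\cG$ such that $\|Re_u\|^2=o(\theta)$ for $u\in Q$, and $|M(v)\setminus Q|=o(\theta)$ for $v\in\cG$.

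\begin{lemma}\label{local}
Let $\cG$ be good and $v\in\cG$. Then there are $k$ near-cliques, with pairwise intersections of size $o(\theta)$, whose union differs from $M(v)$ in $o(\theta)$ vertices.
\end{lemma}

\begin{proof}
Put $Y=M(v)$, and put $C_z=Y\cap M(z)$ for $z\in Y$. By \eqref{square}, for each $u\in Q$, row $u$ of $M^2-\theta M-cJ$ has squared norm $o(\theta^3)$. Taking $u=v$, we see that $|C_z|=\theta+o(\theta)$ for all but $o(\theta)$ vertices $z\in Y$.

For $u\in Y\cap Q$, the same estimate and Cauchy--Schwarz give $\sum_{w\in Y\setminus M(u)}M^2(u,w)=o(\theta^2)$. Each of the $o(\theta)$ vertices $u\in Y\setminus Q$ contributes $O(\theta^2)$ to the corresponding sum. So the total number of edges of $\Gamma$ inside the sets $C_z$, $z\in Y$, is $o(\theta^3)$. Hence $C_z$ is a near-clique for all $z$ in a set $Y'\subseteq Y$ with $|Y\setminus Y'|=o(\theta)$.

Among these near-cliques, choose a maximal family whose pairwise intersections are smaller than $\theta/2$. By Lemma~\ref{two}(ii) the intersections have size $o(\theta)$, so the family has at most $k$ members. For every $z\in Y'$, the set $C_z\subseteq M(z)$ differs from some member in $o(\theta)$ vertices. By Lemma~\ref{two}(i), the members therefore cover all but $o(\theta)$ vertices of $Y'$. Since $|Y|=(k+o(1))\theta$, there are exactly $k$ of them.
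\end{proof}

\begin{lemma}\label{global}
Let $\cG$ be good, with $|\cG|=(1-o(1))N$. Then there are near-cliques $C_1,\ldots,C_p$ with pairwise intersections of size $o(\theta)$, and $k$-sets $\varphi(v)\subseteq\{1,\ldots,p\}$ for $v\in\cG$, with the following properties.
\begin{enumerate}
\item[(i)] $M(v)$ and $\bigcup_{a\in\varphi(v)}C_a$ differ in $o(\theta)$ vertices, for $v\in\cG$.
\item[(ii)] For $a<b$, let $d_{ab}=|\{v\in\cG:a,b\in\varphi(v)\}|$, and let $\bar d$ be the mean of these numbers. Then $d_{ab}=o(\theta)$ and $\sum_{a<b}(d_{ab}-\bar d)^2=o(\theta^2)$.
\item[(iii)] All but $o(\theta)$ vertices $u\in V$ satisfy $\|Re_u\|^2=o(\theta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Among all the near-cliques supplied by Lemma~\ref{local}, choose a maximal family $C_1,\ldots,C_p$ with pairwise intersections smaller than $\theta/2$. Lemma~\ref{two}(ii) then gives sets $\varphi(v)$ satisfying (i). By Lemma~\ref{two}(i), all but $o(\theta)$ of the vertices $v\in\cG$ with $a\in\varphi(v)$ lie in $C_a$. Hence $d_{ab}=o(\theta)$.

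All but $o(\theta)$ vertices $v\in C_a$ satisfy $|M(v)\cap C_a|=\theta+o(\theta)$. A given vertex $v$ does so for at most $k$ indices $a$. Therefore $p\,(\theta-o(\theta))\leq kN$, that is, $p\leq(1+o(1))n$.

For $u,v\in\cG$, part (i) gives $M^2(u,v)=\theta|\varphi(u)\cap\varphi(v)|+o(\theta)$. Also $|R^2(u,v)|\leq\|Re_u\|\,\|Re_v\|=o(\theta)$. So \eqref{square} yields
$$L(u,v)=|\varphi(u)\cap\varphi(v)|+o(1).$$
Let $\cP$ be the set of pairs $(u,v)\in\cG^2$ for which $i=|\varphi(u)\cap\varphi(v)|$ is at least 2. On such a pair $R(u,v)$ is bounded, and $R(u,v)^2\geq(i-1)^2-o(1)\geq(1-o(1))\binom i2$. Since $\sum_{a<b}d_{ab}=\binom k2|\cG|\sim\binom n2\ell_2$, we obtain
$$\|R\|^2\geq\sum_{(u,v)\in\cP}R(u,v)^2\geq(1-o(1))\sum_{a<b}d_{ab}^2\geq(1-o(1))\binom p2\bar d^{\,2}\geq(1-o(1))\binom n2\ell_2^2 .$$
By \eqref{Rnorm}, the two ends of this chain differ by $o(\theta^2)$. This proves (ii). It also shows that the entries of $R$ outside $\cP$ contribute $o(\theta^2)$ to $\|R\|^2$. Each row contains only $o(\theta)$ pairs of $\cP$, so (iii) follows from Markov's inequality.
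\end{proof}

\begin{proposition}\label{label}
There is a labelling $\varphi:V\to\Omega$ such that:
\begin{enumerate}
\item[(i)] $d(a)=\theta+o(\theta)$ and $d(ab)=o(\theta)$ for all $a\neq b$;
\item[(ii)] $\|G_{11}\|_\op=o(1)$;
\item[(iii)] all but $o(\theta)$ rows of $\Delta$ have only $o(\theta)$ non-zero entries;
\item[(iv)] $|M(v)\cap X_b|\leq|M(v)\cap X_a|+o(\theta)$ for all $v\in V$, $a\in\varphi(v)$ and $b\notin\varphi(v)$.
\end{enumerate}
\end{proposition}

\begin{proof}
We apply Lemma~\ref{global} twice. First let $Q=\{u:\|Re_u\|^2\leq n^{-1/3}\theta\}$. By \eqref{Rnorm}, $|V\setminus Q|=O(n^{1/3}\theta)$. Hence only $O(n^{2/3}\theta)=o(N)$ vertices $v$ have $|M(v)\setminus Q|>n^{-1/3}\theta$, and the remaining vertices of $Q$ form a good set. By Lemma~\ref{global}(iii), there is therefore a good set $\cG$ with $|V\setminus\cG|=o(\theta)$. Apply Lemma~\ref{global} to this set.

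For $v\notin\cG$, let $\varphi(v)$ consist of $k$ indices $a$ with the largest values of $|M(v)\cap C_a|$. For $1\leq a\leq p$, put $X_a=\{v\in V:a\in\varphi(v)\}$. We have seen that all but $o(\theta)$ vertices of $X_a\cap\cG$ lie in $C_a$. Conversely, all but $o(\theta)$ vertices $v\in C_a$ lie in $\cG$ and satisfy $|M(v)\cap C_a|\geq\theta/2$, and this forces $a\in\varphi(v)$. Thus $|X_a\triangle C_a|=o(\theta)$. Properties (i), (iii) and (iv) follow, once we know that $p=n$.

Let $W$ be the matrix with columns $\chi_{X_1},\ldots,\chi_{X_p}$. The vertices outside $\cG$ contribute a matrix with entry sum $o(\theta)$ to $W^TW$. So Lemma~\ref{global}(ii) gives
\begin{equation}\label{gram}
\|W^TW-\theta I-\bar dJ\|_\op=o(\theta).
\end{equation}
Hence $WW^T$ has $p$ eigenvalues that are at least $\theta-o(\theta)$, and its other eigenvalues are zero.

The symmetric matrix $M-WW^T$ has bounded entries. Its rows indexed by $\cG$ have absolute sum $o(\theta)$, and its remaining $o(\theta)$ rows have absolute sum $O(\theta)$. Apply Theorem~\ref{matrix}(iii) to the four blocks determined by $\cG$. This gives $\|M-WW^T\|_\op=o(\theta)$. Now $M$ has $1+m_1=n$ eigenvalues that are at least $\theta$, and its other eigenvalues are $o(\theta)$. So $p=n$ by Theorem~\ref{matrix}(i).

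Finally, let $f(x)=\sum_{a\in x}z_a$ with $z\perp\one$. Then $\|f\|^2=\binom{n-2}{k-1}\|z\|^2$, while $\|\Phi f\|^2=\|Wz\|^2=(1+o(1))\theta\|z\|^2$ by \eqref{gram}. This proves (ii).
\end{proof}

\section{Edges with intersecting labels}

From now on, $\varphi$ is the labelling of Proposition~\ref{label}. Our goal is to prove $\eps=o(\eps)$. In this section we deal with the terms $\mu$ and $E_1$.

We record two consequences of Proposition~\ref{label}(i). By Lemma~\ref{basic}(iii) and Theorem~\ref{matrix}(iii),
\begin{equation}\label{opnorm}
\ell_j\|\Phi_j\|_\op^2=o(\theta)\qquad(j\geq2).
\end{equation}
Also, each row of $J-D$ has $(k+o(1))\theta$ ones, as does each row of $M$. Since $\Delta=(J-D)-M$, every row of $\Delta$ has $O(\theta)$ non-zero entries and has sum $o(\theta)$.

\begin{proposition}\label{first}
We have $E_1=o(\eps)$, $\mu=o(\eps)$ and $\theta^2\|(I-\Pi_1)\Phi_1\|^2=o(\eps)$.
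\end{proposition}

\begin{proof}
\textbf{Claim 1:} $E_1=o(\eps)$.

\medskip
The entries of $\Delta\one$ are $o(\theta)$, and their absolute values sum to at most $\eps$. So $\|\Delta\one\|^2=o(\theta\eps)$. On the other hand,
$$\Delta\one=-\Phi K\eta=\theta\Phi_1\eta-\sum_{j\geq2}\lambda_j\Phi_j\eta .$$
For $j\geq2$, \eqref{opnorm} gives $\|\lambda_j\Phi_j\eta\|^2\leq\ell_j\|\Phi_j\|_\op^2E_j=o(\theta\eps)$. By Proposition~\ref{label}(ii), $\|\theta\Phi_1\eta\|^2=(1+o(1))\theta E_1$. The claim follows.

\medskip
\textbf{Claim 2:} $\theta^2\|(I-\Pi_1)\Phi_1\|^2=\mu+o(\eps)$, and $\mu\leq\|\Delta\Phi_1\|^2+o(\eps)$.

\medskip
Write $\Pi=\Pi_{\geq2}$. Since $\Phi_0=J/N$, we have $\|\Pi_0\Phi_1\|=\|G_{01}\|$. Lemma~\ref{basic}(v) with $j=1$ therefore reads
$$\theta(\theta+\ell_0)\|G_{01}\|^2+(1+o(1))\,\theta^2\|\Pi\Phi_1\|^2=(1+o(1))\mu .$$
The first term is $o(\eps)$, by Lemma~\ref{basic}(ii) and Claim 1. So $\theta^2\|\Pi\Phi_1\|^2=\mu+o(\eps)$, and the first assertion follows.

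Next, $D\Phi_1=-\theta\Phi_1+\sum_j\lambda_j\Phi_jG_{j1}$ and $\Pi\Phi_0=0$. Hence
$$\theta\,\Pi\Phi_1=\Pi\Delta\Phi_1-A\Pi\Phi_1-\theta\,\Pi\Phi_1G_{11}+\sum_{j\geq2}\lambda_j\Pi\Phi_jG_{j1}.$$
The second and third terms on the right have norm $o(\theta)\|\Pi\Phi_1\|=o(\sqrt\eps)$. By \eqref{opnorm} and Lemma~\ref{basic}(ii), each term of the sum has squared norm at most $o(\theta)\,\ell_j\|G_{j1}\|^2=o(\eps)$. Thus $\theta\|\Pi\Phi_1\|\leq\|\Delta\Phi_1\|+o(\sqrt\eps)$. As $\|\Delta\Phi_1\|=O(\sqrt\eps)$, the second assertion follows.

\medskip
\textbf{Claim 3:} For every vertex $v$, we have $\sum_a(\Delta\chi_a)(v)^2\leq\theta\mu(v)+o(\theta^2)$.

\medskip
Let $h=\min_{a\in\varphi(v)}|M(v)\cap X_a|$. For $a\in\varphi(v)$, the number $(\Delta\chi_a)(v)$ counts the neighbours of $v$ in $X_a$. These $k$ numbers lie between $0$ and $\theta-h+o(\theta)$, and their sum is $\mu(v)=O(\theta)$. So their squares sum to at most $(\theta-h)\mu(v)+o(\theta^2)$.

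Let $Y^\pm=\{u:\Delta(v,u)=\pm1\}$. For $b\notin\varphi(v)$, put $y_b^\pm=|Y^\pm\cap X_b|$. Then $(\Delta\chi_b)(v)^2\leq(y_b^+)^2+(y_b^-)^2$. The label of a vertex of $Y^+$ meets $\varphi(v)$, so $y_b^+=o(\theta)$ by Proposition~\ref{label}(i). Since $\sum_by_b^+=O(\theta)$, we get $\sum_b(y_b^+)^2=o(\theta^2)$.

We have $Y^-\subseteq M(v)$, so $y_b^-\leq h+o(\theta)$ by Proposition~\ref{label}(iv). Fix $\gamma>0$. Only $O(1/\gamma)$ indices $b$ have $y_b^-\geq\gamma\theta$, so only $o(\theta)$ vertices have two such indices in their label. Therefore
$$\sum_b(y_b^-)^2=\sum_{u\in Y^-}\ \sum_{b\in\varphi(u)}y_b^-\leq|Y^-|\,(h+k\gamma\theta)+o(\theta^2).$$
Here $\gamma$ is arbitrary, and $|Y^-|=|Y^+|+o(\theta)\leq\mu(v)+o(\theta)$. So this sum is at most $h\mu(v)+o(\theta^2)$. Adding the three estimates proves the claim.

\medskip
Let $\tau(v)$ be the number of non-zero entries in row $v$ of $\Delta$, and let $\cB=\{v:\tau(v)>\delta\theta\}$. We let $\delta\to0$ so slowly that $|\cB|=o(\delta\theta)$ and the error term in Claim 3 is $o(\delta\theta^2)$. This is possible by Proposition~\ref{label}(iii). Note that $\delta\theta|\cB|\leq\eps$.

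For $v\notin\cB$ we have $\sum_a(\Delta\chi_a)(v)^2\leq k\tau(v)^2\leq k\delta\theta\,\tau(v)$. So Lemma~\ref{basic}(iii) and Claim 3 give
$$\|\Delta\Phi_1\|^2\leq\frac1\theta\sum_{v}\sum_a(\Delta\chi_a)(v)^2\leq k\delta\eps+\sum_{v\in\cB}\mu(v)+o(\delta\theta)|\cB|=\sum_{v\in\cB}\mu(v)+o(\eps).$$
Each edge is counted in $\mu$ from both of its ends. Hence $2\sum_{v\in\cB}\mu(v)\leq\mu+k|\cB|^2=\mu+o(\eps)$. Together with Claim 2, this gives $\mu\leq\mu/2+o(\eps)$. So $\mu=o(\eps)$, and the proposition follows.
\end{proof}

\section{Graphs with the large eigenvalues of $K(n,k)$}

It remains to bound $E_2,\ldots,E_k$. We shall expand Lemma~\ref{basic}(v) over the eigenspaces of $\Gamma$. The next lemma evaluates the terms that arise. It uses the hypothesis that $\lambda_i$ has multiplicity exactly $m_i$.

\begin{lemma}\label{replace}
Let $1\leq i<j\leq t$, and suppose that $\ell_i^2\|(I-\Pi_i)\Phi_i\|^2=O(\eps)$. If $j\geq3$, suppose also that $E_j=o(\eps)$. Then
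$$\ell_i\ell_j\|\Pi_i\Phi_j\|^2=\sum_s\gamma^s_{ij}E_s+o(\eps).$$
\end{lemma}

\begin{proof}
We first show that there is a symmetric matrix $B$ with
\begin{equation}\label{split}
\Phi_j\Phi_j^T\preceq o(n)I+B,\qquad \ell_j^2\|B\|^2=o(\eps).
\end{equation}
For $j=2$ we take $B=0$, by \eqref{opnorm}. Let $j\geq3$, and call a $j$-set $S$ \emph{heavy} if $d(S)>2\binom{n-j}{k-j}$. In Lemma~\ref{basic}(iii), the sets that are not heavy contribute a non-negative matrix with row sums $O(\ell_j)$, and hence with operator norm $O(\ell_j)$. Let $\ell_jB$ be the contribution of the heavy sets. Its entries lie between $0$ and $\binom kj$, and their sum is $\sum_{S\text{ heavy}}d(S)^2$. This sum is at most $4E_j+o(\eps)$ by Lemma~\ref{basic}(i). So \eqref{split} holds.

Regard $\Phi_i$ as a map defined on $H_i$, so that $\Phi_i^T\Phi_i=I+G_{ii}$. The space $H_i$ and the range of $\Pi_i$ both have dimension $m_i$. The polar decomposition of $\Pi_i\Phi_i$ therefore provides an isometry $U$ from $H_i$ onto the range of $\Pi_i$ such that
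$$\|\Pi_i\Phi_i-U\|^2=\sum_{r=1}^{m_i}(\sigma_r(\Pi_i\Phi_i)-1)^2 .$$
We also have $\sum_r(\sigma_r(\Phi_i)-1)^2\leq\sum_r(\sigma_r(\Phi_i)^2-1)^2=\|G_{ii}\|^2$. Put $Z=\Phi_i-U$. By Theorem~\ref{matrix}(ii) and Lemma~\ref{basic}(ii),
$$\|Z\|\leq2\|(I-\Pi_i)\Phi_i\|+\|G_{ii}\|=O(\sqrt\eps/\ell_i).$$
Since $Z^TZ=G_{ii}-U^TZ-Z^TU$, also $\|ZZ^T\|=\|Z^TZ\|=O(\sqrt\eps/\ell_i)$. Using \eqref{split} and $\ell_j/\ell_i=O(1/n)$, we get
$$\|Z^T\Phi_j\|^2=\tr(ZZ^T\Phi_j\Phi_j^T)\leq o(n)\|Z\|^2+\|ZZ^T\|\,\|B\|=o\Bigl(\frac{\eps}{\ell_i\ell_j}\Bigr).$$
Finally, $\|\Pi_i\Phi_j\|=\|U^T\Phi_j\|=\|G_{ij}-Z^T\Phi_j\|$, and Lemma~\ref{basic}(ii) completes the proof.
\end{proof}

The conclusion of Lemma~\ref{replace} also holds for $i=0$, because $\|\Pi_0\Phi_j\|=\|G_{0j}\|$.

\begin{proof}[\textbf{Proof of Theorem~\ref{half}}]
We prove the following statements by induction on $j=1,\ldots,t$:
\begin{enumerate}
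\item[(a)] $E_s=o(\eps)$ for all $s\leq2j-1$;
\item[(b)] if $j<t$, then $\ell_j^2\|(I-\Pi_j)\Phi_j\|^2=o(\eps)$.
\end{enumerate}
The case $j=1$ is contained in Proposition~\ref{first}. Let $2\leq j\leq t$, and assume (a) and (b) for all smaller indices.

By Lemma~\ref{basic}(v) and Proposition~\ref{first}, we have $\ell_j\tr\bigl(\Phi_j^T(\ell_jI-(-1)^jA)\Phi_j\bigr)=o(\eps)$. Splitting this trace along $I=\sum_{i<j}\Pi_i+\Pi_{\geq j}$ gives
\begin{equation}\label{level}
\sum_{i<j}(-1)^{j-i-1}\ell_i\ell_j\|\Pi_i\Phi_j\|^2+\beta_j=o(\eps),
\end{equation}
where
$$\beta_j=\ell_j^2\sum_{i<j}\|\Pi_i\Phi_j\|^2+\ell_j\tr\bigl(\Phi_j^T\,\Pi_{\geq j}(\ell_jI-(-1)^jA)\,\Phi_j\bigr).$$
Since $\|A\Pi_{\geq j}\|_\op\leq\ell_j$, we have $\beta_j\geq0$. If $j<t$, then $\ell_jI-(-1)^jA$ vanishes on the range of $\Pi_j$ and is at least $\ell_j-\ell_{j+1}$ on the range of $\Pi_{\geq j+1}$. In that case
\begin{equation}\label{beta}
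\beta_j\geq(1-o(1))\,\ell_j^2\|(I-\Pi_j)\Phi_j\|^2 .
\end{equation}

By induction, $E_s=o(\eps)$ for $s\leq2j-3$. For $j\geq3$ this includes $s=j$, so Lemma~\ref{replace} applies to every term of the sum in \eqref{level}. As $\gamma^s_{ij}=0$ for $s>i+j$, the terms with $i\leq j-3$ are $o(\eps)$. In the terms $i=j-1$ and $i=j-2$, only $s=2j-2$ and $s=2j-1$ matter, and
$$\gamma^{2j-2}_{j-1,j}=j\binom{2j-2}{j},\qquad \gamma^{2j-1}_{j-1,j}=\binom{2j-1}{j},\qquad \gamma^{2j-2}_{j-2,j}=\binom{2j-2}{j}.$$
Thus \eqref{level} becomes
$$(j-1)\binom{2j-2}{j}E_{2j-2}+\binom{2j-1}{j}E_{2j-1}+\beta_j=o(\eps).$$
All three terms are non-negative, so each is $o(\eps)$. This proves (a), and (b) follows from \eqref{beta}.

Since $2t-1\geq k$, we now have $E_s=o(\eps)$ for every $s$. By Lemma~\ref{basic}(iv) and Proposition~\ref{first}, also $\|\Delta\|^2=o(\eps)$. Hence $\eps=o(\eps)$, which means that $\eps=0$ for all large $n$. Then $\eta=0$ and $\Delta=0$, so $\varphi$ is an isomorphism from $\Gamma$ to $K(n,k)$.
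\end{proof}

The examples in \cite{hr} show that $n_0(k)\geq3k$. This leaves the following.

\bigskip
\textbf{Question:} Is there an absolute constant $C$ such that $K(n,k)$ is determined by its spectrum whenever $n\geq Ck$?

\end{document}
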